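\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tsi}{\widetilde\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Exact error order for SDEs with discontinuous drift]
{The exact order of strong approximation for scalar SDEs with discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L_p$-approximation of a scalar stochastic differential equation (SDE) at the final
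time from $n$ values of the driving Brownian motion at fixed times. M\"uller-Gronbach and
Yaroslavtseva obtained the error rate $3/4$ for coefficients that have Lipschitz continuous
derivatives between finitely many exceptional points. We replace this assumption by an
$L_2$-Besov condition on a single function, and we show that the condition is locally
necessary. The same is done for every rate in $(1/2,1]$. In particular, the rate $3/4$ is
achieved for all $p\in[1,\infty)$ without any differentiability of the drift coefficient, and
the discontinuities may be dense in an interval. Moreover, for every bounded measurable drift
coefficient and every bounded, uniformly elliptic, Lipschitz continuous diffusion coefficient
we determine, up to constant factors, the minimal $L_p$-error in the worst case over the
initial value. It is given, for all $p\in[1,\infty)$, by an explicit second order modulus of
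smoothness at the scale $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a one-dimensional Brownian motion, let $x_0\in\R$ and $\mu,\sigma\colon\R\to\R$,
and suppose that the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
has a unique strong solution. We are interested in the order, as $n\to\infty$, of the minimal
errors
\[
e_n^{(p)}=e_n^{(p)}(x_0)=
\inf_{\substack{t_1,\dots,t_n\in[0,1]\\ \varphi\colon\R^n\to\R\text{ measurable}}}
\EE\bigl[|X_1-\varphi(W_{t_1},\dots,W_{t_n})|^p\bigr]^{1/p},\qquad p\in[1,\infty),
\]
when $\mu$ is allowed to be discontinuous. Much of the literature on this problem works with
the following assumptions.
\begin{itemize}
\item[(A1)] There are $-\infty=\xi_0<\xi_1<\dots<\xi_{k+1}=\infty$ such that $\mu$ is
Lipschitz continuous on each interval $(\xi_{i-1},\xi_i)$.
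\item[(A2)] $\sigma$ is Lipschitz continuous and does not vanish at $\xi_1,\dots,\xi_k$.
\item[(A3)] $\mu$ and $\sigma$ have Lipschitz continuous derivatives on each interval
$(\xi_{i-1},\xi_i)$.
\end{itemize}
Under (A1) and (A2) the rate $1/2$ is achievable, see \cite{LS16,MGY20}. The main theorem of
M\"uller-Gronbach and Yaroslavtseva \cite{MGY22} states that under (A1) to (A3) a method based
on $W_{1/n},\dots,W_1$ has $L_p$-error $O(n^{-3/4})$ for all $p$. Matching lower bounds in the
presence of a jump were proven in \cite{MGY23,E24} for $\sigma=1$, and in \cite{E25} for
non-constant $\sigma$ and $p=2$.

A second line of work measures the regularity of $\mu$ on a fractional scale. For $\sigma=1$
and bounded $\mu$ the Euler scheme has $L_p$-error rate $(1+\alpha)/2-\eps$ if $\mu$ is
$\alpha$-H\"older continuous \cite{BDG21}, or if $\mu\in W^{\alpha,p}$ and $p\ge2$
\cite{DGL23}; see also \cite{NS21}. In the H\"older case the same rate holds for the Milstein
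scheme with smooth elliptic $\sigma$ \cite{GLL25}, and a transformed Milstein scheme avoids
the loss of $\eps$ if $\sigma=1$ and $\mu$ has a bounded antiderivative
\cite[Proposition 1]{EMGY25}. Lower bounds are proven in \cite{EMGY24,EMGY25} for specially
constructed drift coefficients, with a logarithmic gap in the Sobolev case. We refer to
\cite{MGY24} for a survey.

To our knowledge it has remained open which equations admit the rate $3/4$ and, more
generally, how the order of $e_n^{(p)}$ can be read off from irregular coefficients. We
address both questions under the following assumption.
\begin{itemize}
\item[(H)] $\sigma$ is Lipschitz continuous and $\mu=\mu_0+\sigma^2\nu$, where $\mu_0$ is
Lipschitz continuous, $\nu$ is Borel measurable, and the functions $(1+|\mu_0|+|\sigma|)\nu$
and $x\mapsto\int_0^x\nu(y)\,dy$ are bounded.
\end{itemize}
This allows for unbounded coefficients and for zeros of $\sigma$. By Lemma~\ref{lemH} below,
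(H) follows from (A1) and (A2), and it also follows from
\begin{itemize}
\item[(E)] $\mu$ is bounded and Borel measurable, $\sigma$ is bounded and Lipschitz
continuous, and $\inf|\sigma|>0$.
\end{itemize}
Under (H) we put
\begin{equation}\label{gamma}
\gamma=\sigma'-2\sigma\nu\ \text{ on }\R,\qquad
b=\frac{\mu}{\sigma}-\frac{\sigma'}{2}=\frac{\mu_0}{\sigma}-\frac{\gamma}{2}
\ \text{ on }\{\sigma\neq0\}.
\end{equation}
The function $b$ is the drift that remains after \eqref{sde} has been reduced to additive
noise by the Lamperti transformation. We call a bounded open interval $I$ \emph{admissible}
if $\sigma$ has no zero in $\overline I$ and $\PP(X_{t_0}\in I)>0$ for some $t_0\in[0,1)$. If
$\sigma$ has no zeros, then every bounded open interval containing $x_0$ is admissible.

\begin{theorem}\label{T1}
Assume (H) and let $\alpha\in(0,1]$.
\begin{itemize}
\item[(i)] Suppose that, for some $m\in\N$,
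\begin{equation}\label{besov}
\int_\R\frac{|\gamma(x+t)-\gamma(x)|^2}{(1+x^2)^m}\,dx=O(t^{2\alpha})
\quad\text{as }t\downarrow0.
\end{equation}
Then there are measurable functions $\varphi_n\colon\R^n\to\R$ such that for every
$p\in[1,\infty)$,
\[
\EE\bigl[|X_1-\varphi_n(W_{1/n},W_{2/n},\dots,W_1)|^p\bigr]^{1/p}
=O\bigl(n^{-(1+\alpha)/2}\bigr).
\]
\item[(ii)] Conversely, if $e_n^{(1)}=O(n^{-(1+\alpha)/2})$, then
$\int_K|\gamma(x+t)-\gamma(x)|^2\,dx=O(t^{2\alpha})$ for every compact subinterval $K$ of an
admissible interval.
\end{itemize}
\end{theorem}

\begin{cor}\label{C1}
Under (A1) and (A2), Theorem~\ref{T1} holds for $\alpha\le1/2$ with $\sigma'$ in place of
$\gamma$. Under (E), it holds for all $\alpha\in(0,1]$ with $b$ in place of $\gamma$.
\end{cor}

Piecewise Lipschitz continuous functions and functions of bounded variation satisfy
\eqref{besov} with $\alpha=1/2$. Corollary~\ref{C1} therefore contains
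\cite[Theorem 1]{MGY22}. It shows that the part of (A3) concerning $\mu$ can be dropped, and
it replaces the part concerning $\sigma$ by a condition that is locally necessary.

Our next result is a lower bound for each individual equation. Let $B$ be an antiderivative of
$b$ on each component of $\{\sigma\ne0\}$. For an interval $I$ let
\[
\omega_I(f,\delta)=\sup_{0<t\le\delta}\Bigl(\int_{\{x\colon x\pm t\in I\}}
|f(x+t)-2f(x)+f(x-t)|^2\,dx\Bigr)^{1/2}
\]
be the second order $L_2$-modulus of smoothness of $f$ on $I$.

\begin{theorem}\label{T2}
Assume (H) and let $I$ be admissible. Then there is $c>0$ such that for all $n\in\N$,
\[
e_n^{(1)}\ge c\,\omega_I(B,n^{-1/2}).
\]
\end{theorem}

This bound is attained. We write $\asymp$ if each side is bounded by a constant multiple of
the other for all $n\in\N$.

\begin{theorem}\label{T3}
Let $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] Under (E),
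\[
\sup_{x_0\in\R}e_n^{(p)}(x_0)\asymp\sup_{y\in\R}\,\omega_{(y-1,y+1)}(B,n^{-1/2}).
\]
\item[(ii)] Assume (H) and let $I$ be an admissible interval on which $b$ is not
a.e.\ constant. If there is a compact interval $K\subset I$ such that $\gamma$ is Lipschitz
continuous on both components of $\R\setminus K$, then
\[
e_n^{(p)}(x_0)\asymp\omega_I(B,n^{-1/2}).
\]
\end{itemize}
In both cases the upper bound is achieved with the nodes $1/n,2/n,\dots,1$.
\end{theorem}

As an illustration, let $q_1,q_2,\dots$ enumerate the rationals in $(0,1)$ and consider
\[
dX_t=\sum_{j=1}^\infty2^{-j}\,1_{[q_j,1]}(X_t)\,dt+dW_t .
\]
Here (A1) fails. The drift coefficient belongs to $W^{\alpha,p}$ only for $\alpha<1/p$, so for
$p\ge2$ the result of \cite{DGL23} gives the rates below $1/2+1/(2p)$. Since $b=\mu$ has
bounded variation, and since a jump of $b$ in $I$ implies
$\omega_I(B,\delta)\ge c\,\delta^{3/2}$, Corollary~\ref{C1} and Theorem~\ref{T2} give
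$e_n^{(p)}\asymp n^{-3/4}$ for all $p$ and all $x_0$.

As in \cite{LS16,MGY22}, we first transform \eqref{sde} into an SDE with Lipschitz continuous
coefficients. We use a transformation of Zvonkin type \cite{Z74}, cf.\ \cite{NS21}. To the new
equation we apply a Milstein-type scheme whose coefficients are local averages. Its error is
governed by the distance of the diffusion coefficient from the affine functions on intervals
of length about $n^{-1/2}$. A discrete Tanaka formula allows us to sum the squares of these
distances along the path in every $L_p$, which is why only $L_2$-smoothness matters. For the
lower bound we show that no method can avoid the same distances, and that the resulting
one-step errors add up in squares even if the total error is measured in $L_1$. For the
$L_2$-error such a reduction to one-step errors is due to Ellinger \cite[Corollary 1]{E25}.
The role of $L_2$-smoothness in the related problem of approximating occupation time
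functionals was brought out by Altmeyer \cite{A21}.

Section~\ref{S2} fixes notation. Section~\ref{S3} introduces the scheme, and Section~\ref{S4}
combines it with the transformation and proves Theorem~\ref{T1}(i). In Section~\ref{S5} we
discuss the scope of the results. The remaining proofs are given in Sections~\ref{S6}
to~\ref{S8}.

\section{Notation}\label{S2}

The letters $c,C$ denote positive constants that may change from line to line and do not
depend on $n$. We take $W$ to be defined on $[0,\infty)$, with augmented filtration $(\F_t)$.
We write $\|\cdot\|_q$ for the norm in $L_q(\PP)$, $\phi_t$ for the density of $W_t$, and
$X^x$ for the solution of \eqref{sde} with initial value $x$. The derivative of a Lipschitz
continuous function is any bounded Borel version of its a.e.\ derivative. With this convention
It\^o's formula holds for functions with a Lipschitz continuous first derivative, by the
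It\^o--Tanaka and occupation time formulas \cite[Chapter VI]{RY}.

We use two standard estimates for $q\ge2$. If $\mu,\sigma$ are Lipschitz continuous, then
$\sup_{t\le4}|X_t|$ has finite moments of all orders, and for $x\in\R$ and $t\in[0,4]$,
\begin{equation}\label{std}
\|X^x_t-x\|_q\le C(1+|x|)\sqrt t,\qquad \|X_t^x-x-\sigma(x)W_t\|_q\le C(1+|x|)\,t.
\end{equation}
For martingale differences $D_0,D_1,\dots$ the inequalities of Burkholder--Davis--Gundy and
Minkowski give
\begin{equation}\label{bdg}
\Bigl\|\max_k\Bigl|\sum_{j\le k}D_j\Bigr|\Bigr\|_q\le C\Bigl(\sum_j\|D_j\|_q^2\Bigr)^{1/2}.
\end{equation}

For $f\colon\R\to\R$ put $\|f\|_{2,m}=(\int f(x)^2(1+x^2)^{-m}dx)^{1/2}$ and
$\Delta_t^2f=f(\cdot+t)-2f+f(\cdot-t)$. Recall from \cite[Chapter 2, \S7]{DL93} that
\begin{equation}\label{doub}
\omega_I(f,r\delta)\le(1+r)^2\,\omega_I(f,\delta),\qquad r,\delta>0.
\end{equation}
In particular, if $f$ is continuous and not affine on $I$, then
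$\omega_I(f,\delta)\ge c\,\delta^2$ for $\delta\le1$.

\section{An averaged Milstein scheme for SDEs with Lipschitz continuous coefficients}\label{S3}

In this section $\mu$ and $\sigma$ are Lipschitz continuous. For $n\in\N$ put $h=1/n$,
$\delta=\sqrt h$ and $\Delta W_k=W_{(k+1)h}-W_{kh}$. The function
$\kappa=\int_0^1\phi_t\,dt$ is a symmetric probability density with variance $1/2$. Let
\begin{gather*}
\bar\mu_n(x)=\int\mu(x+\delta\sigma(x)u)\,\kappa(u)\,du,\qquad
\bar\sigma_n(x)=\int\sigma(x+\delta\sigma(x)u)\,\kappa(u)\,du,\\
\bar\tau_n(x)=\frac2\delta\int\sigma(x+\delta\sigma(x)u)\,u\,\kappa(u)\,du.
\end{gather*}
The \emph{averaged Milstein scheme} is defined by $\widehat X_{n,0}=x_0$ and
$\widehat X_{n,k+1}=\widehat X_{n,k}+\Phi_k(\widehat X_{n,k})$ for $k=0,\dots,n-1$, where
\[
\Phi_k(x)=\bar\mu_n(x)\,h+\bar\sigma_n(x)\,\Delta W_k
+\tfrac12\bar\tau_n(x)\bigl((\Delta W_k)^2-h\bigr).
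\]
For affine coefficients this is the classical Milstein scheme.

We bound its error by a weighted $K$-functional in the spirit of \cite{DT87}. A
\emph{splitting} of a Lipschitz continuous function $f$ is a representation $f=f_0+f_1+f_2$
in which $f_0,f_1,f_2$ and $f_2'$ are locally Lipschitz continuous and $f_0=0$ on
$\{\sigma=0\}$. With $0/0=0$ we put
\[
\K^\sigma_m(f,\delta)=\inf\bigl(\|f_0/\sigma\|_{2,m}+\delta\,\|f_1'\|_{2,m}
+\delta^2\,\|f_2''\|_{2,m}\bigr),
\]
where the infimum is over all splittings of $f$.

\begin{theorem}\label{T4}
Let $\mu,\sigma$ be Lipschitz continuous, $p\in[1,\infty)$ and $m\in\N$. Then for all
$n\in\N$,
\begin{equation}\label{up}
\Bigl\|\max_{0\le k\le n}|X_{k/n}-\widehat X_{n,k}|\Bigr\|_p
\le C\bigl(n^{-1}+\K^\sigma_m(\sigma,n^{-1/2})\bigr).
\end{equation}
The constant depends only on $p$, $m$ and upper bounds for $|x_0|$, $|\mu(0)|$, $|\sigma(0)|$
and the Lipschitz constants.
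\end{theorem}

The proof is given in Section~\ref{S6}.

\begin{rem}
The drift term $\bar\mu_n$ is essentially the mean of the randomized drift evaluation of Kruse
and Wu \cite{KW19}. As in their work, it removes the need for a derivative of $\mu$.
\end{rem}

\section{A method of optimal order for SDEs with discontinuous drift coefficient}\label{S4}

We first relate the assumptions to each other. By the \emph{data of} (H) we mean
$|\mu_0(0)|$, $|\sigma(0)|$ and the Lipschitz constants and bounds that appear in (H).

\begin{lemma}\label{lemH}
\begin{itemize}
\item[(i)] (A1) and (A2) imply (H) with a function $\nu$ such that $\sigma\nu$ has bounded
variation.
\item[(ii)] (E) implies (H) with a function $\mu_0$ such that $\mu_0/\sigma$ is Lipschitz
continuous. Its Lipschitz constant and the data of (H) are bounded in terms of the suprema of
$|\mu|$, $|\sigma|$, $1/|\sigma|$ and $|\sigma'|$.
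\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose disjoint intervals $[\xi_i-\eps,\xi_i+\eps]$ on which $\sigma$ has no zero. On each
of them let $\mu_0$ interpolate $\mu$ linearly between the endpoints and put
$\nu=(\mu-\mu_0)/\sigma^2$. Elsewhere put $\mu_0=\mu$ and $\nu=0$. Then $\sigma\nu$ is
piecewise Lipschitz continuous with compact support.

(ii) Put $f=\mu/\sigma^2$, $\bar f(x)=\int_0^1f(x+r)\,dr$, $\mu_0=\sigma^2\bar f$ and
$\nu=f-\bar f$. The function $\bar f$ is bounded and Lipschitz continuous, and
$\int_0^x\nu=\int_0^1(\int_0^rf-\int_x^{x+r}f)\,dr$ is bounded.
\end{proof}

A function $f$ with total variation $V$ satisfies $\int|f(x+t)-f(x)|^2dx\le V^2t$. Hence
Corollary~\ref{C1} follows from Theorem~\ref{T1}, Lemma~\ref{lemH} and \eqref{gamma}.

Now assume (H) and put
\[
G(x)=\int_0^x\exp\Bigl(-2\int_0^y\nu(z)\,dz\Bigr)dy,\qquad\Gamma(x)=\int_0^x\gamma(y)\,dy.
\]
The function $G'$ is bounded and bounded away from zero, and $G''=-2\nu G'$ is bounded. So $G$
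is bi-Lipschitz, and $G$ and $G^{-1}$ have Lipschitz continuous derivatives.

\begin{lemma}\label{lemG}
The functions $\tmu=(G'\mu_0)\circ G^{-1}$ and $\tsi=(G'\sigma)\circ G^{-1}$ are Lipschitz
continuous, and $\tsi'=\gamma\circ G^{-1}$ a.e. The SDE \eqref{sde} has a unique strong
solution $X$, and $Z=G(X)$ is the solution of
\begin{equation}\label{sdeZ}
dZ_t=\tmu(Z_t)\,dt+\tsi(Z_t)\,dW_t,\qquad Z_0=G(x_0).
\end{equation}
\end{lemma}

\begin{proof}
The derivatives $(G'\mu_0)'=G'(\mu_0'-2\nu\mu_0)$ and $(G'\sigma)'=G'\gamma$ are bounded,
which gives the first statement. Since $G'\mu+\frac12G''\sigma^2=G'\mu_0$, It\^o's formula for
$G$ and for $G^{-1}$ shows that $X$ solves \eqref{sde} if and only if $G(X)$ solves
\eqref{sdeZ}.
\end{proof}

Let $\widehat Z_n$ be the averaged Milstein scheme for \eqref{sdeZ}. Our approximation of
$X_1$ is $G^{-1}(\widehat Z_{n,n})$. It is a function of $W_{1/n},\dots,W_1$ and does not
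depend on $p$, $m$ or $\alpha$.

\begin{theorem}\label{T5}
Assume (H) and let $p\in[1,\infty)$ and $m\in\N$. Then for all $n\in\N$,
\[
\Bigl\|\max_{0\le k\le n}|X_{k/n}-G^{-1}(\widehat Z_{n,k})|\Bigr\|_p
\le C\bigl(n^{-1}+\K^\sigma_m(\Gamma,n^{-1/2})\bigr).
\]
The constant depends only on $p$, $m$ and upper bounds for $|x_0|$ and the data of (H).
\end{theorem}

\begin{proof}
By Theorem~\ref{T4} and Lemma~\ref{lemG} it suffices to show
$\K_m^{\tsi}(\tsi,\delta)\le C\,\K_m^\sigma(\Gamma,\delta)$ for $\delta\le1$. Given a
splitting $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2$, put $f_0=(G'\Gamma_0)\circ G^{-1}$, let $f_2$
be an antiderivative of $\Gamma_2'\circ G^{-1}$, and put $f_1=\tsi-f_0-f_2$. This is a
splitting of $\tsi$ relative to $\tsi$, and a.e.
\[
(f_0/\tsi)\circ G=\Gamma_0/\sigma,\qquad
f_1'\circ G=\Gamma_1'+2\sigma\nu\cdot\Gamma_0/\sigma,\qquad
f_2''\circ G=\Gamma_2''/G'.
\]
The claim follows because $\sigma\nu$ is bounded and $G$ is bi-Lipschitz with $G(0)=0$.
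\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Take $\Gamma_0=0$, $\Gamma_2=\delta^{-1}\int_0^\delta\Gamma(\cdot+t)\,dt$ and
$\Gamma_1=\Gamma-\Gamma_2$. Then
$\Gamma_1'=\delta^{-1}\int_0^\delta(\gamma-\gamma(\cdot+t))\,dt$ and
$\Gamma_2''=\delta^{-1}(\gamma(\cdot+\delta)-\gamma)$, so that
\begin{equation}\label{K1}
\K_m^\sigma(\Gamma,\delta)\le2\delta\sup_{0<t\le\delta}\|\gamma(\cdot+t)-\gamma\|_{2,m}.
\end{equation}
Now apply Theorem~\ref{T5}.
\end{proof}

\section{Discussion of the error bounds}\label{S5}

The supremum in \eqref{K1} tends to zero with $\delta$, because $\gamma$ is bounded. Thus
$e_n^{(p)}=o(n^{-1/2})$ under (H) alone. The exponent $1/2$ cannot be increased, even under
(A1) and (A2).

\begin{ex}
Let $\mu=1_{[0,\infty)}$ and $\sigma(x)=2+\sum_{j\ge1}j^{-2}2^{-j}\sin(2^jx)$. Then (A1) and
(A2) hold. For $t=\pi2^{-j}$, Parseval's identity gives
$\int_0^{2\pi}|\sigma'(x+t)-\sigma'(x)|^2dx\ge cj^{-4}$. By Corollary~\ref{C1} there is no
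$r>1/2$ with $e_n^{(1)}=O(n^{-r})$.
\end{ex}

If $\mu$ and $\sigma$ are Lipschitz continuous, we may take $\nu=0$, so that $G$ is the
identity. The averaged Milstein scheme then has rate $3/4$ if $\sigma'$ is piecewise Lipschitz
continuous, and rate $1$ if $\sigma'$ is Lipschitz continuous. These are the rates obtained in
\cite[Theorem 2]{MGY22} for a quasi-Milstein scheme. We need neither the piecewise
differentiability of $\mu$ nor the non-degeneracy of $\sigma$ assumed there.

The next example shows that the supremum over $x_0$ in Theorem~\ref{T3}(i) cannot be omitted.

\begin{ex}
Let $\sigma=1$ and $\mu(x)=\nu(x)=\sin(x^2)$. Then \eqref{besov} holds with $\alpha=1$ and
$m=2$, so Theorems~\ref{T1} and~\ref{T2} give $e_n^{(p)}(x_0)\asymp n^{-1}$ for each $x_0$. On
the other hand,
\[
\Delta_\delta^2B(x)=2\int_0^\delta\cos(x^2+r^2)\sin(2xr)\,dr
=\cos(x^2)\,\frac{1-\cos(2x\delta)}{x}+O(\delta^3).
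\]
Taking $y=1/\delta=\sqrt n$ in Theorem~\ref{T3}(i) we obtain
$\sup_{x_0}e_n^{(p)}(x_0)\asymp n^{-1/2}$.
\end{ex}

We point out three limitations. First, condition \eqref{besov} also restricts $\gamma$ near
infinity, near the zeros of $\sigma$ and in regions that $X$ does not reach, and we do not
claim that it is necessary there. Second, cost is measured by the number of evaluations of
$W$. Each step of our scheme requires three one-dimensional integrals of the transformed
coefficients, and we make no statement about the classical Milstein scheme. Third, the lower
bounds concern fixed nodes. They do not extend to adaptively chosen nodes, for which the rate
$1$ is achievable under (A1) to (A3), see \cite{Y22}.

\section{Proof of Theorem~\ref{T4}}\label{S6}

Throughout this section $\mu$ and $\sigma$ are Lipschitz continuous, $h=1/n$ and
$\delta=\sqrt h$. We write $\EE_k=\EE[\,\cdot\,|\F_{kh}]$ and
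\[
Y_k=X_{kh},\qquad a_k=\sigma(Y_k),\qquad w^k_s=(W_{(k+s)h}-W_{kh})/\delta,\quad s\in[0,1].
\]
Thus $w^k$ is a Brownian motion independent of $\F_{kh}$. If $a_k\ne0$ we put
$v_k(y)=(y-Y_k)/(\delta a_k)$. A term containing $v_k(y)$ is understood to be zero if $a_k=0$.

\subsection{A discrete occupation time estimate}
Occupation times of a numerical scheme are estimated in \cite{MGY20,MGY22} by means of
Tanaka's formula. The following discrete version of that argument is uniform in the level $y$
and requires no non-degeneracy.

\begin{lemma}\label{occ}
Let $q\ge2$ and let $\lambda\colon\R\times C([0,1])\to[0,\infty]$ be measurable with
\[
\sup_{v\in\R}e^{v^2/3}\,\EE[\lambda(v,W)]<\infty,\qquad
\sup_{v\in\R}\|\lambda(v,W)\|_q<\infty.
\]
Then
\[
\sup_{n\in\N}\,\sup_{y\in\R}\,
\Bigl\|\sum_{k=0}^{n-1}\delta|a_k|\,\lambda(v_k(y),w^k)\Bigr\|_q<\infty.
\]
\end{lemma}

\begin{proof}
Write $v_k=v_k(y)$ and denote the summands by $T_k$. Since $\|T_k\|_q\le C\delta$, the
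estimate \eqref{bdg} gives $\|\sum_k(T_k-\EE_kT_k)\|_q\le C$. Moreover,
$\EE_kT_k\le C\delta|a_k|e^{-v_k^2/3}$.

Put $D_k=|Y_{k+4}-y|-|Y_k-y|$. By \eqref{std}, replacing $Y_{k+4}$ by
$Y_k+a_k(W_{(k+4)h}-W_{kh})$ changes $\EE_kD_k$ by at most $Ch(1+|Y_k|)$. For all $v\in\R$,
\[
\EE|2W_1-v|-|v|=4\,\EE(W_1-|v|/2)^+\ge4\phi_1(|v|/2+2)\ge c\,e^{-v^2/3}.
\]
Hence, also if $a_k=0$,
\[
0\le c\,\delta|a_k|e^{-v_k^2/3}\le\EE_kD_k+Ch(1+|Y_k|).
\]
It remains to bound $\|\sum_k\EE_kD_k\|_q$. Restrict $k$ to one residue class modulo $4$. Then
$\sum_kD_k$ telescopes and is bounded in absolute value by $2\sup_{t\le4}|X_t|$. The variables
$D_k-\EE_kD_k$ are martingale differences, and $\|D_k\|_q\le\|Y_{k+4}-Y_k\|_q\le C\delta$.
Another application of \eqref{bdg} finishes the proof.
\end{proof}

\subsection{The error of local affine approximation}
Put
\[
R_k(u)=\sigma(Y_k+\delta a_ku)-\bar\sigma_n(Y_k)-\delta\,\bar\tau_n(Y_k)\,u,\qquad
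Q=h\sum_{k=0}^{n-1}\int_0^1R_k(w_s^k)^2\,ds.
\]

\begin{prop}\label{PQ}
For $p\ge2$ and $m\in\N$ we have $\|Q^{1/2}\|_p\le C\,\K_m^\sigma(\sigma,\delta)$.
\end{prop}

\begin{proof}
Fix a splitting $\sigma=f_0+f_1+f_2$. If $a_k=0$, then $R_k=0$. So let $a_k\neq0$, write
$z=\delta a_ku$, and put
\[
F_k(u)=\sigma(Y_k+z)-f_1(Y_k)-f_2(Y_k)-f_2'(Y_k)\,z.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Fk}
F_k(u)^2\le3f_0(Y_k+z)^2
+3\Bigl|\int_{Y_k}^{Y_k+z}\bigl(|z|\,f_1'(y)^2+|z|^3f_2''(y)^2\bigr)\,dy\Bigr|.
\end{equation}
The functions $1$ and $\sqrt2\,u$ are orthonormal in $L_2(\kappa(u)du)$. Let $\Pi$ be the
orthogonal projection onto their span. By the definition of $\bar\sigma_n$ and $\bar\tau_n$ we
have $R_k=F_k-\Pi F_k$, and $(\Pi F_k)(u)^2\le(1+2u^2)\int F_k^2\kappa$. Let $\ell(u,w)$ be
the local time of the Brownian path $w$ at level $u$ and time $1$. The occupation time formula
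yields
\begin{equation}\label{Rk}
\int_0^1R_k(w_s^k)^2\,ds\le2\int F_k(u)^2\,\lambda_0(u,w^k)\,du,
\end{equation}
where $\lambda_0(u,w)=\ell(u,w)+\kappa(u)(1+2\int_0^1w_s^2\,ds)$.

We insert \eqref{Fk} into \eqref{Rk}. In the term with $f_0$ we substitute $y=Y_k+z$ and use
$|\sigma(y)|\le C|a_k|(1+|v_k(y)|)$. In the other terms we apply Fubini's theorem, noting that
$y$ lies between $Y_k$ and $Y_k+z$ only if $|u|\ge|v_k(y)|$. We also use
$a_k^2\le C(1+Y_k^2)$ and $1+y^2\le C(1+Y_k^2)(1+v_k(y)^2)$. With
\begin{align*}
\rho&=(f_0/\sigma)^2+\delta^2(f_1')^2+\delta^4(f_2'')^2,\\
\lambda(v,w)&=(1+v^2)^{m+1}\Bigl(\lambda_0(v,w)
+\int_{|u|\ge|v|}(1+|u|^3)\,\lambda_0(u,w)\,du\Bigr)
\end{align*}
this gives
\[
Q\le C\Bigl(1+\sup_{t\le1}X_t^2\Bigr)^{m+1}\int_\R\frac{\rho(y)}{(1+y^2)^m}
\sum_{k=0}^{n-1}\delta|a_k|\,\lambda(v_k(y),w^k)\,dy.
\]
We have $\EE[\lambda_0(u,W)]=3\kappa(u)\le Ce^{-u^2/2}$. Furthermore, every moment of
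$\ell(u,W)$ is bounded in $u$, and $\ell(u,W)=0$ unless $\sup_{t\le1}|W_t|\ge|u|$. Thus
$\|\lambda_0(u,W)\|_p\le Ce^{-cu^2}$, and $\lambda$ satisfies the assumptions of
Lemma~\ref{occ} with $q=p$. The inequalities of H\"older and Minkowski now give
$\|Q\|_{p/2}\le C\int\rho(y)(1+y^2)^{-m}dy$. Take the infimum over all splittings.
\end{proof}

\subsection{Proof of the estimate \eqref{up}}
We may assume $p\ge2$. Put $E_k=Y_k-\widehat X_{n,k}$ and $\zeta_k=Y_{k+1}-Y_k-\Phi_k(Y_k)$,
so that
\[
E_{k+1}=E_k+\bigl(\Phi_k(Y_k)-\Phi_k(\widehat X_{n,k})\bigr)+\zeta_k.
\]
The functions $\bar\mu_n$, $\bar\sigma_n$ and $\delta\bar\tau_n$ are Lipschitz continuous,
uniformly in $n$. The middle term is therefore the sum of a variable bounded by $Ch|E_k|$ and
a martingale difference of $L_p$-norm at most $C\delta\|E_k\|_p$. Let
$\zeta^*=\max_{k\le n}|\sum_{j<k}\zeta_j|$. By \eqref{bdg},
\[
\Bigl\|\max_{j\le k}|E_j|\Bigr\|_p^2\le Ch\sum_{j<k}\|E_j\|_p^2+C\|\zeta^*\|_p^2,
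\]
and the discrete Gronwall inequality yields $\|\max_k|E_k|\|_p\le C\|\zeta^*\|_p$.

For $t\in[kh,(k+1)h)$ put $\overline X_t=Y_k+a_k(W_t-W_{kh})$. With all integrals taken over
this interval,
\begin{align*}
\zeta_k={}&\int\bigl(\mu(X_t)-\mu(\overline X_t)\bigr)\,dt
+\int\bigl(\sigma(X_t)-\sigma(\overline X_t)\bigr)\,dW_t\\
&+\Bigl(\int\mu(\overline X_t)\,dt-h\,\bar\mu_n(Y_k)\Bigr)
+\int R_k\bigl((W_t-W_{kh})/\delta\bigr)\,dW_t.
\end{align*}
Since $\|X_t-\overline X_t\|_p\le Ch$ by \eqref{std}, the first two terms contribute at most
$Ch$ to $\|\zeta^*\|_p$. By the choice of $\kappa$, the third term is a martingale difference.
Its $L_p$-norm is at most $Ch\delta$, so by \eqref{bdg} it also contributes at most $Ch$. The
fourth terms add up to a stochastic integral with quadratic variation $Q$. Hence
$\|\zeta^*\|_p\le C(h+\|Q^{1/2}\|_p)$, and Proposition~\ref{PQ} gives \eqref{up}. All
constants in this section depend only on the quantities listed in Theorem~\ref{T4}.\qed

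\section{Proof of Theorem~\ref{T2}}\label{S7}

Section~\ref{S71} bounds the error for a single stochastic integral from below.
Section~\ref{S72} shows how one-step errors accumulate, and Section~\ref{S73} combines the
two. The first two parts use ideas behind Burkholder's weak type inequality for the square
function of a martingale \cite{B66}.

\subsection{A lower bound for a single stochastic integral}\label{S71}
Let $\beta(f)$ be the distance in $L_2(-1,1)$ from $f$ to the affine functions.

\begin{lemma}\label{one}
There is an absolute constant $c>0$ such that for all Lipschitz continuous
$f\colon\R\to\R$ and all Borel measurable $\psi\colon\R\to\R$,
\[
\EE\Bigl|\int_0^1f(W_s)\,dW_s-\psi(W_1)\Bigr|\ge c\,\beta(f).
\]
\end{lemma}

\begin{proof}
Let $\eps\in(0,\infty)$ be an upper bound for the left-hand side. Then $\psi(W_1)$ is
integrable. Hence $V(s,y)=\int\psi(z)\phi_{1-s}(z-y)\,dz$ is smooth on $(0,1)\times\R$ and
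satisfies $\partial_sV+\frac12\partial_y^2V=0$. Put $v=\partial_yV$. The martingale
\[
M_s=\int_0^sf(W_r)\,dW_r-V(s,W_s)
=\EE\Bigl[\int_0^1f(W_r)\,dW_r-\psi(W_1)\Bigm|\F_s\Bigr]
\]
satisfies $\EE|M_s|\le\eps$.

\emph{Step 1: $v$ is close to an affine function of $y$.} Here we exploit that $f$ does not
depend on time. For $s\in[\frac14,\frac12]$ put
\[
\eta(s,y)=\EE\Bigl|\int_0^{1/4}f(y+W_r)\,dW_r-V(s+\tfrac14,y+W_{1/4})+V(s,y)\Bigr|.
\]
By the Markov property, $\int\eta(s,y)\phi_s(y)\,dy=\EE|M_{s+1/4}-M_s|\le2\eps$. So for
$s,s'\in[\frac14,\frac12]$ there is $y_0\in[-1,1]$ with $\eta(s,y_0)+\eta(s',y_0)\le C\eps$.
Both terms contain the same stochastic integral. By the triangle inequality, the function
\[
U(z)=V(s+\tfrac14,z)-V(s'+\tfrac14,z)-V(s,y_0)+V(s',y_0)
\]
therefore satisfies $\int|U(z)|\phi_{1/4}(z-y_0)\,dz\le C\eps$. For $|y|\le1$ we have
$|\phi_{1/8}'(y-z)|\le C\phi_{1/4}(z-y_0)$, and thus
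\[
|v(s+\tfrac18,y)-v(s'+\tfrac18,y)|=\Bigl|\int U(z)\,\phi_{1/8}'(y-z)\,dz\Bigr|\le C\eps.
\]
Put $\bar v(y)=4\int_{3/8}^{5/8}v(s,y)\,ds$. On $[\frac38,\frac58]\times[-1,1]$ we obtain
$|v(s,y)-\bar v(y)|\le C\eps$ and, by the heat equation,
$|\bar v''(y)|=8\,|v(\frac58,y)-v(\frac38,y)|\le C\eps$. Hence there is an affine function $A$
with
\begin{equation}\label{aff}
|v(s,y)-A(y)|\le C\eps,\qquad s\in[\tfrac38,\tfrac58],\ |y|\le1.
\end{equation}

\emph{Step 2: $f$ is close to $A$.} The continuous martingale $N_s=M_s-M_{3/8}$,
$s\in[\frac38,\frac58]$, has total quadratic variation
\[
\langle N\rangle_{5/8}=\int_{3/8}^{5/8}(f(W_s)-v(s,W_s))^2\,ds.
\]
Let $r>0$ and let $\tau$ be the first time at which $|N|=r$, capped at $\frac58$. Then
$\EE|N_\tau|\le2\eps$. Hence $\PP(\tau<\frac58)\le2\eps/r$ and
$\EE\langle N\rangle_\tau=\EE N_\tau^2\le2r\eps$, which gives
\begin{equation}\label{weak}
\PP(\langle N\rangle_{5/8}>r^2)\le4\eps/r.
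\end{equation}
Put $g=(f-A)^21_{[-1,1]}$ and $T=\int_{3/8}^{5/8}g(W_s)\,ds$. By \eqref{aff},
$T\le2\langle N\rangle_{5/8}+C\eps^2$. Clearly $\EE T\ge c\int g$, and $\phi_t\le t^{-1/2}$
together with the Markov property gives $\EE T^2\le C(\int g)^2$. By the Paley--Zygmund
inequality, $\PP(T\ge c_1\int g)\ge c_1$ for an absolute constant $c_1>0$. Taking
$r=8\eps/c_1$ in \eqref{weak} we conclude that $\beta(f)^2\le\int g\le C\eps^2$.
\end{proof}

\subsection{From one step to the final time}\label{S72}
In this subsection $\mu$ and $\sigma$ are Lipschitz continuous, $J$ is an admissible interval,
and $t_0\in[0,1)$ satisfies $\PP(X_{t_0}\in J)>0$. Put
\[
h=\frac{1-t_0}{4n},\qquad d_h(x)=\inf_{\psi}\EE|X_h^x-\psi(W_h)|,\qquad
\Lambda_n=\Bigl(\frac1h\int_Jd_h(x)^2\,dx\Bigr)^{1/2},
\]
where the infimum is over all Borel measurable $\psi$. The function $d_h$ is continuous, since
$|d_h(x)-d_h(y)|\le\EE|X_h^x-X_h^y|$, and \eqref{std} gives $d_h\le Ch$ on $J$.

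\begin{prop}\label{loc}
For every $\eps>0$ there is $c>0$ such that $e_n^{(1)}\ge c\,\Lambda_n$ for all $n$ with
$\Lambda_n\ge\eps h$.
\end{prop}

\begin{proof}
Fix $t_1,\dots,t_n\in[0,1]$ and $\widehat X=\varphi(W_{t_1},\dots,W_{t_n})$ with
$E:=\EE|X_1-\widehat X|<\infty$. Put $s_k=t_0+kh$ for $k=0,\dots,4n$, and let $S$ be the set
of all $k\in\{2n,\dots,4n-1\}$ for which $(s_k,s_{k+1})$ contains none of $t_1,\dots,t_n$.
Then $|S|\ge n$. Put $g=d_h^2\,1_J$.

\emph{Step 1.} We show that there is $c_0>0$, independent of $n$ and $S$, such that
\begin{equation}\label{pz}
\PP\Bigl(\sum_{k\in S}g(X_{s_k})\ge c_0\Lambda_n^2\Bigr)\ge c_0.
\end{equation}
By the Markov property at $t_0$ it suffices to prove this for $X^x_{kh}$ in place of
$X_{s_k}$, uniformly in $x\in J$. Choose a bounded open interval $J_1\supset\overline J$ such
that $\sigma$ has no zero in $\overline{J_1}$. Let $F$ be an antiderivative of $1/\sigma$ on
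$\overline{J_1}$, let $\tau$ be the exit time of $X^x$ from $J_1$, and put
\[
U_t=F(x)+W_t+\int_0^{t\wedge\tau}(\mu/\sigma-\sigma'/2)(X^x_s)\,ds,\qquad t\in[0,1].
\]
By It\^o's formula, $U=F(X^x)$ up to time $\tau$. In particular, $U=F(X^x)$ on $[0,1]$ on the
event $\Omega_0$ that $U$ stays in $F(J_1)$. The drift of $U$ is bounded. By Girsanov's
theorem, $U$ is therefore a Brownian motion started at $F(x)$ under a measure $\QQ$ with
$\|d\QQ/d\PP\|_2\le C$.

Let $\widetilde g=g\circ F^{-1}$ on $F(J)$ and $\widetilde g=0$ elsewhere, so that
$c\,h\Lambda_n^2\le\int\widetilde g\le Ch\Lambda_n^2$. Put
$T=1_{\Omega_0}\sum_{k\in S}\widetilde g(U_{kh})$, and let $\eta>0$ be the distance from
$F(J)$ to the boundary of $F(J_1)$. Given $U_{kh}=y\in F(J)$, the event $\Omega_0$ occurs if
the bridge on $[0,kh]$ deviates by less than $\eta$ from its mean and the path afterwards
deviates by less than $\eta$ from $y$. This has conditional $\QQ$-probability at least $c$.
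For $k\in S$ we have $(1-t_0)/2\le kh\le1$, so the $\QQ$-density of $U_{kh}$ lies between $c$
and $C$ on $F(J)$. Hence $\EE_\QQ T\ge c\,|S|\,h\Lambda_n^2\ge c\,\Lambda_n^2$. Using
$g\le Ch^2$ and $h\le\Lambda_n/\eps$ we also get
\[
\EE_\QQ T^2\le Ch^2\Lambda_n^2
+C(h\Lambda_n^2)^2\sum_{0\le j<k<4n}\frac1{\sqrt{(k-j)h}}\le C\Lambda_n^4.
\]
The Paley--Zygmund inequality and $\QQ(\cdot)\le C\,\PP(\cdot)^{1/2}$ now give \eqref{pz}.

\emph{Step 2.} Put $M_k=\EE[X_1-\widehat X\,|\,\F_{s_k}]$ and $D_k=M_{k+1}-M_k$, and let $L$
be a Lipschitz constant of $\mu$. We show that
\begin{equation}\label{Dk}
\EE\bigl[|D_k|\bigm|\F_{s_k}\bigr]\ge e^{-L}d_h(X_{s_k}),\qquad k\in S.
\end{equation}
For $x<y$ pathwise uniqueness gives $X^x\le X^y$, and hence
$\frac{d}{dt}\EE[X^y_t-X^x_t]\ge-L\,\EE[X^y_t-X^x_t]$. So $u(x)=\EE[X^x_{1-s_{k+1}}]$ is a
continuous bijection of $\R$ whose inverse has Lipschitz constant $e^L$. For $k\in S$ the
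variable $\widehat X$ is a function of $W|_{[0,s_k]}$, of $W_{s_{k+1}}-W_{s_k}$ and of the
increments of $W$ after $s_{k+1}$. Therefore
\[
D_k=u(X_{s_{k+1}})-\theta\bigl(W|_{[0,s_k]},W_{s_{k+1}}-W_{s_k}\bigr)
\]
for a measurable function $\theta$. Thus
$|D_k|\ge e^{-L}|X_{s_{k+1}}-u^{-1}(\theta(\dots))|$, and \eqref{Dk} follows from the Markov
property.

\emph{Step 3.} Let $r=\max(h,2E/c_0)$ and $\Psi(x)=\sqrt{r^2+x^2}-r$. The function $\Psi$ is
convex with bounded derivative, $0\le\Psi(x)\le|x|$, and $\Psi''\ge c/r$ on $[-2r,2r]$. By
Taylor's formula,
\[
\Psi(x+y)-\Psi(x)-\Psi'(x)\,y\ge c\,1_{\{|x|\le r\}}\,\frac{y^2}{r+|y|},\qquad x,y\in\R.
\]
Take $x=M_k$ and $y=D_k$, take expectations and sum over $k$. This gives
\[
E\ge\EE\Psi(M_{4n})\ge
c\sum_{k\in S}\EE\Bigl[1_{\{|M_k|\le r\}}\frac{D_k^2}{r+|D_k|}\Bigr].
\]
The function $y\mapsto y^2/(r+y)$ is convex and increasing on $[0,\infty)$, and $d_h\le Cr$ on
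$J$. By Jensen's inequality and \eqref{Dk},
\[
E\ge\frac cr\,\EE\Bigl[1_{\{\max_k|M_k|\le r\}}\sum_{k\in S}g(X_{s_k})\Bigr].
\]
Doob's inequality gives $\PP(\max_k|M_k|>r)\le E/r\le c_0/2$. Together with \eqref{pz} we
obtain $rE\ge c\,\Lambda_n^2$. If $r=h$, then $E\ge c\,\eps\Lambda_n$. Otherwise
$E^2\ge c\,\Lambda_n^2$.
\end{proof}

\subsection{Proof of the lower bound}\label{S73}
Assume (H) and let $I$ be admissible. Then $J=G(I)$ is admissible for \eqref{sdeZ}. Let $h$,
$d_h$ and $\Lambda_n$ refer to this equation, and put $\delta=\sqrt h$. Since $G$ is Lipschitz
continuous, the conclusion of Proposition~\ref{loc} holds for the minimal errors of
\eqref{sde} as well.

\emph{Step 1.} We show that for all $n\in\N$,
\begin{equation}\label{pre}
e_n^{(1)}\ge c\,\omega_I(B,n^{-1/2})-C/n.
\end{equation}
By enlarging $C$ we may assume that $n$ is large. For $z\in J$, \eqref{std} gives
\[
\Bigl\|Z_h^z-z-h\tmu(z)-\int_0^h\tsi(z+\tsi(z)W_t)\,dW_t\Bigr\|_2\le C\delta^3.
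\]
By Brownian scaling and Lemma~\ref{one},
\[
d_h(z)\ge c\,\delta\,\beta\bigl(\tsi(z+\delta\tsi(z)\,\cdot\,)\bigr)-C\delta^3.
\]
Let $z=G(x)$ with $x\in I$. Since $(G'\sigma)'=G'\gamma$, we have, uniformly in $x$,
\begin{align*}
\tsi(z+G'(x)t)&=(G'\sigma)(x+t)+O(t^2)\\
&=(G'\sigma)(x)+G'(x)\bigl(\Gamma(x+t)-\Gamma(x)\bigr)+O(t^2).
\end{align*}
By \eqref{gamma},
\begin{equation}\label{GB}
(\Gamma+2B)'=2\mu_0/\sigma\ \text{ is Lipschitz continuous on a neighborhood of }\overline I.
\end{equation}
So $\tsi(z+G'(x)t)$ equals $-2G'(x)B(x+t)$ up to an affine function of $t$ and an error
$O(t^2)$. Taking $t=\delta\sigma(x)u$ with $|u|\le1$ we obtain
\[
\beta_x:=\beta\bigl(B(x+\delta\sigma(x)\,\cdot\,)\bigr)
\le C\bigl(\delta^{-1}d_h(G(x))+\delta^2\bigr).
\]
Put $a=\frac12\min_{\overline I}|\sigma|$. As $\Delta_t^2$ annihilates affine functions, we
have for $t\le a\delta$
\[
\int_{x-a\delta}^{x+a\delta}|\Delta_t^2B(y)|^2\,dy
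\le16\inf_{A\text{ affine}}\int_{x-2a\delta}^{x+2a\delta}|B(y)-A(y)|^2\,dy
\le C\delta\,\beta_x^2.
\]
Integration over $x\in I$ yields
$\omega_I(B,a\delta)^2\le C\int_I\beta_x^2\,dx\le C(\Lambda_n^2+h^2)$.
Proposition~\ref{loc} with $\eps=1$ gives $e_n^{(1)}\ge c(\Lambda_n-h)$. Now \eqref{pre}
follows from \eqref{doub}.

\emph{Step 2.} We may assume that $B$ is not affine on $I$. Since $e_n^{(1)}$ is
non-increasing, it suffices to prove Theorem~\ref{T2} for large $n$. If
$t^{-2}\omega_I(B,t)\to\infty$ as $t\downarrow0$, then it follows from \eqref{pre}.

Otherwise the functions $t^{-2}\Delta_t^2B\cdot1_{\{x\pm t\in I\}}$ are bounded in $L_2(I)$
along a sequence $t\downarrow0$. By weak compactness $B''\in L_2(I)$, and hence
$\omega_I(B,t)\le Ct^2$. In view of Proposition~\ref{loc} it remains to prove
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\Lambda_n/h>0.
\end{equation}
For this we adapt the expansion that underlies the lower bounds for smooth coefficients in
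\cite{MG04,HHMG19}.

The function $b$ has an absolutely continuous version on $I$, and $b'\ne0$ on a set of
positive measure. By \eqref{gamma} and Lemma~\ref{lemG} we have
$\tmu/\tsi-\tsi'/2=b\circ G^{-1}$ a.e.\ on $J$, so $\tsi$ has an absolutely continuous
derivative on $J$. For a.e.\ $z\in J$, both $\tmu$ and $\tsi'$ are therefore differentiable at
$z$. Fix such a point. Below, coefficients without an argument are evaluated at $z$. The
Taylor remainders at $z$ of $\tmu$ to first order and of $\tsi$ to second order are
$o(|y-z|)$ and $o(|y-z|^2)$, and they are bounded on $\R$ by multiples of $|y-z|$ and
$|y-z|^2$. By \eqref{std} we get successively, in $L_2(\PP)$ as $t\downarrow0$,
\begin{align*}
\tmu(Z^z_t)&=\tmu+\tmu'\tsi\,W_t+o(\sqrt t),\\
Z_t^z&=z+\tsi\,W_t+\tmu\,t+\tfrac12\tsi\tsi'(W_t^2-t)+o(t),\\
\tsi(Z_t^z)&=\tsi+\tsi'\bigl(\tsi\,W_t+\tmu\,t+\tfrac12\tsi\tsi'(W_t^2-t)\bigr)
+\tfrac12\tsi^2\tsi''\,W_t^2+o(t).
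\end{align*}
Both $\int_0^ht\,dW_t$ and $\int_0^hW_t^2\,dW_t$ equal $-\int_0^hW_t\,dt$ plus a polynomial in
$W_h$. Hence there is a polynomial $P_h$ such that
\[
Z_h^z=P_h(W_h)+\vartheta(z)\int_0^hW_t\,dt+o(h^{3/2}),
\]
where
\[
\vartheta=\tsi\tmu'-\tsi'\tmu-\tfrac12\tsi^2\tsi''=\tsi^2\,(b\circ G^{-1})'.
\]
Given $W_h$, the integral $\int_0^hW_t\,dt$ is Gaussian with variance $h^3/12$. Thus
$\liminf_{h\downarrow0}h^{-3/2}d_h(z)\ge c\,|\vartheta(z)|$ with an absolute constant $c$. By
Fatou's lemma, $\liminf_n\Lambda_n^2/h^2\ge c\int_J\vartheta^2>0$. This proves
\eqref{liminf} and Theorem~\ref{T2}.\qed

\section{Proof of Theorems~\ref{T1}(ii) and~\ref{T3}}\label{S8}

For $t>0$ put $\Gamma^{[t]}=t^{-2}\int_{-t}^t(t-|r|)\,\Gamma(\cdot+r)\,dr$. Then
$(\Gamma^{[t]})'$ is bounded uniformly in $t$, and
\begin{equation}\label{stek}
\Gamma^{[t]}-\Gamma=t^{-2}\int_0^t(t-r)\,\Delta_r^2\Gamma\,dr,\qquad
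(\Gamma^{[t]})''=t^{-2}\Delta_t^2\Gamma.
\end{equation}
If $I$ is admissible, then \eqref{GB} gives
\begin{equation}\label{GB2}
\omega_I(\Gamma,t)\le2\,\omega_I(B,t)+Ct^2.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}(ii)}
Let $I$ be admissible and choose a compact interval $K'\subset I$ whose interior contains $K$.
Let $\|\cdot\|$ be the norm of $L_2(K')$. By Theorem~\ref{T2} and \eqref{GB2},
$\omega_I(\Gamma,t)=O(t^{1+\alpha})$. Hence \eqref{stek} gives
\[
\|\Gamma^{[t]}-\Gamma\|=O(t^{1+\alpha}),\qquad\|(\Gamma^{[t]})''\|=O(t^{\alpha-1}).
\]
We apply the interpolation inequality $\|f'\|\le C(t^{-1}\|f\|+t\|f''\|)$, valid for
$t\le|K'|$, to $f=\Gamma^{[t]}-\Gamma^{[t/2]}$ and obtain $\|f'\|=O(t^\alpha)$. Since
$(\Gamma^{[t]})'\to\gamma$ in $L_2(K')$, summation over $t,t/2,t/4,\dots$ yields
$\|\gamma-(\Gamma^{[t]})'\|=O(t^\alpha)$. Thus, for small $t$,
\[
\|\gamma(\cdot+t)-\gamma\|_{L_2(K)}
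\le2\|\gamma-(\Gamma^{[t]})'\|+t\,\|(\Gamma^{[t]})''\|=O(t^\alpha),
\]
as claimed.\qed

\subsection{Proof of Theorem~\ref{T3}}
Put $\delta=n^{-1/2}$.

(i) Let $\omega^*(\delta)=\sup_y\omega_{(y-1,y+1)}(B,\delta)$. If $b$ is a.e.\ constant, then
$F(X_1)=F(x_0)+b+W_1$ for an antiderivative $F$ of $1/\sigma$, and both sides vanish.
Otherwise $B$ is not affine on some interval $(y-1,y+1)$. Then \eqref{doub} and
Theorem~\ref{T2} with $x_0=y$ give
\begin{equation}\label{floor}
\omega^*(\delta)\ge c/n,\qquad\sup_{x_0}e_n^{(1)}(x_0)\ge c/n.
\end{equation}

Given $x_0$, we translate the coefficients so that $x_0=0$ and apply Lemma~\ref{lemH}(ii). The
translation changes neither $\omega^*$ nor the four suprema in that lemma. For
$r\le\delta/2$, the $L_2$-norm of $\Delta_r^2\Gamma$ on any interval of length one is at most
$2\omega^*(\delta)+C\delta^2$. Hence
$\|\Delta_r^2\Gamma\|_{2,1}\le C(\omega^*(\delta)+\delta^2)$. By \eqref{stek}, the splitting
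$\Gamma_0=\Gamma-\Gamma^{[\delta/2]}$, $\Gamma_1=0$, $\Gamma_2=\Gamma^{[\delta/2]}$ shows that
$\K_1^\sigma(\Gamma,\delta)\le C(\omega^*(\delta)+\delta^2)$. Theorem~\ref{T5} and
\eqref{floor} give the upper bound, with a constant independent of the initial value.

For the lower bound we use \eqref{pre}, after the same translation, with $I=(-1,1)$, $t_0=0$
and $J_1=G((-2,2))$. With these choices the constants in Proposition~\ref{loc} for $\eps=1$
and in Step 1 of Section~\ref{S73} depend only on the four suprema. Therefore
$\sup_{x_0}e_n^{(1)}(x_0)\ge c\,\omega^*(\delta)-C/n$, and the last term is absorbed by means
of \eqref{floor}.

(ii) The lower bound is Theorem~\ref{T2}. For the upper bound choose a smooth function
$\chi\colon\R\to[0,1]$ with compact support in $I$ that equals $1$ on a neighborhood of $K$.
Let $t=a\delta$, where $a\in(0,1]$ is smaller than the distance from the support of $\chi$ to
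the boundary of $I$. Put
\[
\Gamma_0=\chi\,(\Gamma-\Gamma^{[t]}),\qquad\Gamma_1=0,\qquad
\Gamma_2=\chi\,\Gamma^{[t]}+(1-\chi)\,\Gamma.
\]
By the assumption on $\gamma$ this is a splitting, and
$|\Gamma_2''|\le C+\chi\,|(\Gamma^{[t]})''|$. From \eqref{stek} and \eqref{GB2} we get
$\K_1^\sigma(\Gamma,\delta)\le C(\omega_I(B,\delta)+\delta^2)$. Since $B$ is not affine on
$I$, we have $\delta^2\le C\omega_I(B,\delta)$, and Theorem~\ref{T5} completes the proof.\qed

\end{document}
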